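\documentclass{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\pat}{\mathbf{b}}
\newcommand{\reach}{\mathrm{REACH}_{\mathit{fo}}}
\newcommand{\call}[1]{\langle\!#1}
\newcommand{\ret}[1]{#1\!\rangle}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vin}{\mathbf{in}}
\newcommand{\vout}{\mathbf{out}}
\newcommand{\eps}{\varepsilon}

\title{Interprocedural Flat Octagonal Reachability\\ is NP-complete: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We consider recursive integer programs whose statements are octagonal
relations, and ask whether such a program has a complete execution in a
given language $w_1^*\ldots w_d^*$. Ganty and Iosif placed this problem
between \textsc{Np} and \textsc{Nexptime}, and proved it
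\textsc{Np}-complete for derivations of constant index. We give a short
proof of their theorem, which also closes the gap: the problem is
\textsc{Np}-complete with no restriction on the index. The proof
decomposes the executed word instead of its derivation. By looking only at
the height of the call stack, we build this word from $O(d)$
concatenations and operations $z\mapsto u^n z\,v^n$ with $u$ and $v$
short. Each operation of the second kind becomes a single loop of a
procedure-less program.
\end{abstract}

\section{Introduction}

This paper is about reachability in programs with integer variables and
recursive procedures, under two restrictions. Statements are conjunctions
of atoms $\pm x\pm y\le c$ over current and next values, and the sequence
of executed statements must belong to a given \emph{bounded expression}
$\pat=w_1^*\ldots w_d^*$. The \emph{flat-octagonal reachability} problem
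$\reach(\mathcal P,\pat)$ asks whether the program $\mathcal P$ has a
complete execution of this form.

Without procedures, the problem is \textsc{Np}-complete, as shown by
Bozga, Iosif and Kone\v{c}n\'y~\cite{BIK14}. Ganty and
Iosif~\cite[Theorem~2]{GI15} reduced the general case to that one. They
obtained a \textsc{Nexptime} upper bound, and \textsc{Np}-completeness
when only derivations of a constant index $k$ are allowed. Their reduction
simulates the depth-first derivations of the grammar of $\mathcal P$ by an
automaton of size exponential in the index. It then constructs bounded
expressions over productions that contain enough of these derivations.

We avoid this analysis of derivations. The effect of an execution depends
only on its sequence of statements, and this sequence already shows which
return matches which call. Control and data can therefore be treated
separately:
\begin{enumerate}
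\item every well-nested word of $\pat$ is an instance of a small
  \emph{scheme}, built from concatenations and \emph{pumps}
  $z\mapsto u^nz\,v^n$;
\item the exponents for which a scheme spells a word of the program are
  given by Parikh's theorem;
\item the effect of a pump on the data is one octagonal loop.
\end{enumerate}
The first item is the new step, and its proof is elementary. Together, the
three items give a nondeterministic polynomial-time reduction to the
procedure-less case, whatever the index. We import two results: the
theorem of~\cite{BIK14}, on which~\cite{GI15} also relies, and the
polynomial-time form of Parikh's theorem~\cite{VSS05}. No lemma
of~\cite{GI15} is used.

To illustrate, take the running example of~\cite{GI15}. The procedure
$\mathtt P(x)$ returns $z=0$ if $x=0$, and $z=\mathtt P(x-1)+2$ if $x>0$.
Its executions are the words $u^n\,t\,v^n$, where $u$ tests $x>0$ and
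makes the call, $t$ is the base case, and $v$ returns and adds $2$. Read
such a word from both ends at once, keeping the input $x_I$ and the output
$z_O$ of the current invocation. Removing one $u$ and one $v$ leads to the
values $x_I',z_O'$ of the next invocation, where
\[ x_I>0 \;\wedge\; x_I'=x_I-1 \;\wedge\; z_O'=z_O-2 \enspace. \]
This is an octagonal loop, and $t$ gives its exit test $x_I=z_O=0$. Hence
$\mathtt P(x)=2x$ for $x\ge0$. We show that $O(d)$ such loops suffice for
any one execution in $\pat$.

Section~\ref{sec:prelim} states the imported results and
Section~\ref{sec:problem} defines the problem. Section~\ref{sec:schemes}
introduces schemes, and Section~\ref{sec:procedure} gives the decision
procedure and the main theorem. Complete proofs are in the appendix.

\section{Preliminaries}\label{sec:prelim}

We write $|w|$ for the length of a word $w$, $(w)_i$ for its $i$th letter,
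and $\eps$ for the empty word. In a bounded expression
$\pat=w_1^*\ldots w_d^*$, we have $d\ge1$ and the $w_i$ are nonempty. Its
size is $|\pat|=\sum_i|w_i|$, and $\pat$ also stands for its language.

For a context-free grammar $G$ and a nonterminal $X$, let $L_X(G)$ be the
set of terminal words derivable from $X$. A derivation is
\emph{$k$-index} if each of its sentential forms has at most $k$
occurrences of nonterminals. The words with a $k$-index derivation from
$X$ form the set $L_X^{(k)}(G)$.

An \emph{octagonal constraint} is a conjunction of atoms
$\pm x\pm y\le c$, where $x,y$ are integer variables, possibly the same,
and $c\in\mathbb Z$ is written in binary. A formula over $\vx$ and a
primed copy $\vx'$ defines a relation on $\mathbb Z^{\vx}$. In a
composition $R_1\circ R_2$ the relation $R_1$ is applied first, and $R^n$
is the $n$-fold composition of $R$, with $R^0$ the identity.

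A \emph{counter machine} is a finite directed graph with an initial and a
final location. Its edges are labeled by quantifier-free Presburger
formulae over a set of integer variables and their primed copies. A
\emph{run} is a path from the initial to the final location, with a
valuation at each step, such that consecutive valuations satisfy the label
of the edge between them. The machine is \emph{flat octagonal} if every
location lies on at most one elementary cycle, and every edge on a cycle
is labeled by an octagonal constraint.

\begin{theorem}[\cite{BIK14}]\label{thm:flat}
Deciding whether a flat octagonal counter machine has a run is in
\textsc{Np}.
\end{theorem}

The \emph{Parikh vector} of a word over $\{a_1,\ldots,a_m\}$ lists the
number of occurrences of each letter.

\begin{theorem}[\cite{VSS05}]\label{thm:parikh}
Given a context-free grammar $G$ and a nonterminal $X$, one can compute in
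polynomial time an existential Presburger formula that defines the set of
Parikh vectors of the words in $L_X(G)$.
\end{theorem}

\section{Octagonal Programs and Their Reachability Problem}\label{sec:problem}

We use the model of~\cite{GI15}. The alphabet $\Sigma$ of statements is
divided into \emph{internal} letters $t$, \emph{calls} $\call t$ and
\emph{returns} $\ret t$. The \emph{height} $h(w)$ of a word is its number
of calls minus its number of returns. A word is \emph{rising} if all its
prefixes have height $\ge0$, and \emph{falling} if all its suffixes have
height $\le0$. Both properties are preserved by concatenation. A word is
\emph{balanced} if it is rising and has height $0$. In a balanced word,
calls and returns are matched like parentheses. Directly from the
definitions,
\begin{equation}\label{eq:balanced}
uv\text{ is balanced}\iff u\text{ is rising, }v\text{ is falling, and }
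h(u)+h(v)=0\enspace.
\end{equation}

An \emph{octagonal program} $\mathcal P$ consists of a grammar $G$ over
$\Sigma$, an initial nonterminal $I$, an octagonal constraint
$\rho_a(\vx,\vx')$ for each letter $a$, and an octagonal \emph{frame
condition} $\phi_a(\vx,\vx')$ for each call $a$. Frame conditions serve to
preserve local variables across calls. Productions have the forms
$X\to t$, $X\to t\,Y$ and $X\to\call t\,Y\,\ret t\,Z$. Our proofs work for
any grammar in which all words of $L_I(G)$ are balanced and each
right-hand side has at most two nonterminals.

\smallskip\noindent{\bf Semantics of words.}
A balanced word $w$ denotes a relation $\sem w$ on $\mathbb Z^\vx$. We let
$\sem\eps$ be the identity and, for $t$ internal, $a$ a call, $b$ a return
and $u,v$ balanced,
\[
\sem{t\,v}=\rho_t\circ\sem v\enspace,\qquad
\sem{a\,u\,b\,v}=\bigl((\rho_a\circ\sem u\circ\rho_b)\cap\phi_a\bigr)
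\circ\sem v\enspace.
\]
Unfolding this definition, with a copy $\vx_i$ of $\vx$ for the values
after $i$ letters, shows that $\sem w$ is the projection on
$(\vx_0,\vx_{|w|})$ of the octagonal constraint
\begin{equation}\label{eq:unfold}
C_w\;\equiv\;\bigwedge_{1\le i\le|w|}\rho_{(w)_i}(\vx_{i-1},\vx_i)\;\wedge
\bigwedge_{i\leadsto j}\phi_{(w)_i}(\vx_{i-1},\vx_j)\enspace.
\end{equation}
Here $i\leadsto j$ means that the call at position $i$ is matched by the
return at position $j$. In particular,
$\sem{z_1z_2}=\sem{z_1}\circ\sem{z_2}$ for balanced $z_1,z_2$.

\smallskip\noindent{\bf The two problems.}
The problem $\reach(\mathcal P,\pat)$ asks whether $\sem w\ne\emptyset$
for some $w\in L_I(G)\cap\pat$. For $k\ge1$, the problem
$\reach^{(k)}(\mathcal P,\pat)$ is the same question with $L_I^{(k)}(G)$
in place of $L_I(G)$.

\section{Schemes for Balanced Words}\label{sec:schemes}

This section involves neither grammars nor data. A \emph{context} is a
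pair of words $(u,v)$ such that $uv$ is balanced, and its length is
$|uv|$. If $(u,v)$ is a context and $z$ is balanced, then $uzv$ is
balanced. A \emph{scheme} is a tree given by the syntax
\[ S\;::=\;\eps\;\mid\;S_1\,S_2\;\mid\;u^n\,S_1\,v^n\enspace, \]
where $(u,v)$ is a context. A node of the third kind is a \emph{pump}, and
each pump has its own variable $n$. The \emph{size} of a scheme is its
number of nodes plus the total length of its contexts. Assigning natural
numbers $\vn$ to the variables yields a balanced word $S(\vn)$, called an
\emph{instance} of $S$.

\smallskip\noindent{\bf Two periodic words.}
Fix $\ell\ge1$. A word $p$ is a \emph{piece} if, for some $1\le e\le\ell$,
we have $(p)_i=(p)_{i+e}$ whenever both letters exist. The empty word is a
piece, and so is every factor of a piece.

Suppose that two pieces form a context. If one period on the left makes
$c$ net calls and one period on the right makes $r$ net returns, then $r$
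left periods cancel $c$ right periods. Removing such groups for as long as
possible leaves only a short remainder.

\begin{lemma}\label{lem:two}
If $(p,q)$ is a context and $p,q$ are pieces, then there are contexts
$(u_1,v_1)$, $(u_2,v_2)$, $(u_3,v_3)$, each of length at most $3\ell^2$,
and $n_1,n_2,n_3\in\mathbb N$ such that
$p=u_1^{n_1}u_2^{n_2}u_3^{n_3}$ and $q=v_3^{n_3}v_2^{n_2}v_1^{n_1}$.
\end{lemma}

\noindent{\bf Any number of periodic words.}
A balanced product of $d\ge3$ pieces can be cut at the lowest point of its
$d-2$ inner pieces. This writes it as $p\,z_1z_2\,q$, where $(p,q)$ is as
in Lemma~\ref{lem:two} and $z_1,z_2$ are balanced products of fewer
pieces. Induction gives the following.

\begin{lemma}\label{lem:scheme}
Every balanced product of $d\ge2$ pieces is an instance of a scheme with
at most $4(2d-3)$ nodes, whose contexts have length at most $3\ell^2$.
Consequently, every balanced word of a bounded expression $\pat$ is an
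instance of a scheme of size at most $32|\pat|^3$.
\end{lemma}

\begin{example}
Let $a$ be a call and $b$ a return. The word $a^5b^2a^3b^6$ is a product
of four pieces. Within the two inner ones, the stack is lowest after
$a^5b^2$, where its height is $3$. Cutting there, and at height $3$ in the
two outer pieces, gives $a^3\,(a^2b^2)\,(a^3b^3)\,b^3$.
\end{example}

\section{Deciding $\reach(\mathcal P,\pat)$ in \textsc{Np}}\label{sec:procedure}

The decision procedure has three steps. First, it guesses a scheme $S$ of
size at most $32|\pat|^3$. The exponents, which may be very large, remain
variables. Second, it computes a formula $\Lambda(\vn)$ stating that
$S(\vn)\in L_I(G)\cap\pat$. Third, it builds a flat octagonal machine that
looks for $\vn$ satisfying $\Lambda(\vn)$ and $\sem{S(\vn)}\ne\emptyset$,
and applies Theorem~\ref{thm:flat}. A bound on the index only changes the
grammar used in the second step.

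\begin{theorem}\label{thm:main}
The problem $\reach(\mathcal P,\pat)$ is \textsc{Np}-complete, and in
particular decidable in \textsc{Nexptime}. The problem
$\reach^{(k)}(\mathcal P,\pat)$ is \textsc{Np}-complete for every constant
$k\ge1$, and also when $k$ is part of the input, written in unary.
\end{theorem}

The proof is in Appendix~\ref{app:main}. We now describe the second and
third steps.

\subsection{The Control}

Two standard constructions take care of the grammar. The first is used
in~\cite{EG11,EGM12}; for the second, see~\cite{LS13}.

\begin{lemma}\label{lem:control}
Given $G$, $I$, $\pat$ and a scheme $S$, one can compute in polynomial
time an existential Presburger formula $\Lambda(\vn)$ that holds if and
only if $S(\vn)\in L_I(G)\cap\pat$.
\end{lemma}

\begin{lemma}\label{lem:index}
Given $G$, $I$ and $k$, one can compute a grammar for $L_I^{(k)}(G)$ in
time polynomial in $k$ and the size of $G$.
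\end{lemma}

\subsection{The Data}

As in the introduction, we follow a pump from the outside in. Let $\vy$
consist of two copies of $\vx$, so that a value of $\vy$ is a pair of an
input and an output valuation. A context relates the pair outside it to
the pair inside it.

\begin{lemma}\label{lem:pump}
Given a context $(u,v)$, one can compute in polynomial time an octagonal
constraint $\tau_{u,v}(\vy,\vy',\vs)$ with the following property. If
$T_{u,v}$ is the relation defined by $\exists\vs\,.\,\tau_{u,v}$, then for
all balanced $z$ and all $n\ge0$,
\[ \sem{u^nz\,v^n}=\{\alpha\mid(\alpha,\beta)\in T_{u,v}^n
   \text{ for some }\beta\in\sem z\}\enspace. \]
\end{lemma}

A machine can guess one pair for each node of a scheme and then check the
pumps one after the other, with one loop each.

\begin{lemma}\label{lem:machine}
Given $\mathcal P$, a scheme $S$ and an existential Presburger formula
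$\Lambda(\vn)$, one can compute in polynomial time a flat octagonal
counter machine that has a run if and only if some tuple $\vn$ of natural
numbers satisfies $\Lambda(\vn)$ and $\sem{S(\vn)}\ne\emptyset$.
\end{lemma}

\section{Related Work}

The closest work is that of Ganty and Iosif~\cite{GI15}, and we know of no
later improvement of their bounds or of their proof. From them we take the
problem and the plan of reducing it to~\cite{BIK14}. Simulating recursion
from the outside in, on input and output copies of the variables, is an
idea of Ganty, Iosif and Kone\v{c}n\'y~\cite{GIK13}, also used
in~\cite{GI15}; Lemma~\ref{lem:pump} applies it to a single context. Ganty
and Iosif show that their bounded expressions over productions must
sometimes have length exponential in the index, using a grammar for
$\{a^{2^k}\}$. This is no obstacle here: that word is a single pump, whose
exponent is fixed by $\Lambda$. Kone\v{c}n\'y~\cite{Kon16} gave another
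proof of Theorem~\ref{thm:flat}, through closed forms computable in
polynomial time.

The operations of our schemes go back to Ginsburg and Spanier~\cite{GS64},
who generate the bounded context-free languages from finite sets by union,
product and $Z\mapsto\bigcup_n u^nZv^n$. Their decomposition, which is
also the starting point in~\cite{GI15}, proceeds by induction on $d$, as
ours does. Malcher and Pighizzini~\cite{MP13} decompose derivation trees
of bounded languages into pumps, whose length can be exponential in the
size of the grammar. Lemma~\ref{lem:scheme} differs in that it treats one
word at a time and respects only the matching of calls and returns. This
is why its bound is polynomial and independent of the grammar.

Esparza and Ganty~\cite{EG11} applied Theorem~\ref{thm:parikh} to
verification modulo a bounded expression. With Majumdar~\cite{EGM12}, they
obtained \textsc{Np}-completeness for recursive machines whose counters
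are incremented, decremented and tested for zero. That model has neither
octagonal updates nor local integer variables.

\appendix
\section*{Appendix}

Appendix~\ref{app:cfl} recalls the two standard grammar constructions.
Appendix~\ref{app:rest} contains the argument proper.

\section{Two Constructions on Grammars}\label{app:cfl}

\begin{proof}[of Lemma~\ref{lem:control}]
Let $S$ have $m$ pumps. Reading it from left to right gives
\[ S(\vn)=f_1^{\,n_{\sigma(1)}}\cdots f_{2m}^{\,n_{\sigma(2m)}}\enspace, \]
where the $f_j$ are the halves of its contexts and $\sigma(j)$ is the pump
to which $f_j$ belongs. Take fresh letters $a_1,\ldots,a_{2m}$, let $g$ be
the homomorphism $a_j\mapsto f_j$, and put
\[ K=g^{-1}\bigl(L_I(G)\cap\pat\bigr)\cap a_1^*\ldots a_{2m}^*\enspace. \]
A grammar for $K$ is computable in polynomial time by the textbook
constructions~\cite{HU79}: translation between grammars and pushdown
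automata, product with a finite automaton, and inverse homomorphism. A
word of $a_1^*\ldots a_{2m}^*$ is determined by its Parikh vector. Hence
$S(\vn)\in L_I(G)\cap\pat$ if and only if
$(n_{\sigma(1)},\ldots,n_{\sigma(2m)})$ is the Parikh vector of a word of
$K$. Theorem~\ref{thm:parikh} gives $\Lambda$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:index}]
Take a copy $X^{[j]}$ of each nonterminal $X$, for $1\le j\le k$. For each
production $X\to w$ and each $j$, add productions from $X^{[j]}$ to $w$
with superscripts as follows. If $w$ has at most one nonterminal, that
nonterminal gets $j$. If $w$ has two, we require $j\ge2$; one gets $j$ and
the other $j-1$, in both possible ways.

Then $X^{[j]}$ generates $L_X^{(j)}(G)$, by induction on the length of
derivations. Only a first step that produces two nonterminals needs an
argument. In one direction, rewrite the nonterminal with superscript $j-1$
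completely before touching the other; this yields a $j$-index derivation.
Conversely, the rest of a $j$-index derivation interleaves two $j$-index
derivations. The one that ends first is accompanied throughout by a
nonterminal of the other, so it is $(j-1)$-index. \qed
\end{proof}

\section{Remaining Proofs}\label{app:rest}

\subsection{Proof of Lemma~\ref{lem:two}}

By periodicity, we can write $p=u^ip_0$ and $q=q_0v^j$, where $u,p_0$ are
prefixes of $p$, $v,q_0$ are suffixes of $q$, and these four words have
length at most $\ell$. By~\eqref{eq:balanced}, $u$ and $p_0$ are rising,
while $v$ and $q_0$ are falling. Thus $c=h(u)$ and $r=-h(v)$ lie between
$0$ and $\ell$. Also by~\eqref{eq:balanced}, any product of copies of
$u,p_0$ and any product of copies of $q_0,v$ form a context, provided that
their heights add up to $0$.

If $c=r=0$, take the contexts $(u,\eps)$, $(\eps,v)$ and $(p_0,q_0)$, with
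exponents $i$, $j$ and $1$.

Otherwise, let $n$ be the largest integer with $nr\le i$ and $nc\le j$.
Put $i'=i-nr$ and $j'=j-nc$. Take the contexts
\[ (u^r,\,v^c)\enspace,\qquad(u^{i'}p_0,\;q_0v^{j'})\enspace,\qquad
   (\eps,\eps)\enspace, \]
with exponents $n$, $1$ and $0$. The first has total height $rc-cr=0$, and
so the second has total height $h(pq)=0$. The first has length at most
$2\ell^2$, and it remains to bound the second. By the choice of $n$, we
have $i'<r$ or $j'<c$. The two cases are symmetric, so assume $i'<r$. Then
$r\ge1$ and
\[ j'r\;=\;i'c+h(p_0)+h(q_0)\;\le\;(r-1)\ell+\ell\;=\;r\ell\enspace. \]
Hence $j'\le\ell$ and $i'\le\ell-1$, and the length is at most
$(i'+j'+2)\ell\le3\ell^2$. \qed

\subsection{Proof of Lemma~\ref{lem:scheme}}

Let $w=p_1\cdots p_d$ be balanced, with each $p_i$ a piece. We use
induction on $d$. If $d=2$, Lemma~\ref{lem:two} gives three nested pumps
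around $\eps$, that is, four nodes.

Let $d\ge3$. A \emph{point} of $w$ is one of the $|w|+1$ places where $w$
can be cut, and its \emph{level} is the height of the prefix that ends
there. The points of a factor include both of its ends. Choose a point
$\mu$ of minimal level $e$ in $p_2\cdots p_{d-1}$, and let $2\le j\le d-1$
be such that $\mu$ is a point of $p_j$. Since $w$ is balanced, $e\ge0$.

Along $p_1$ the level starts at $0$, ends at $e$ or above, and changes by
at most one per letter. So $p_1$ has a last point $\mu_1$ of level $e$,
and all its later points have level above $e$. Symmetrically, $p_d$ has a
first point $\mu_2$ of level $e$, and all its earlier points have level
above $e$. Cut $w$ at $\mu_1$, $\mu$ and $\mu_2$:
\[ w=p\;z_1\;z_2\;q\enspace. \]
The level equals $e$ at the three cuts and is at least $e$ between them.
Hence $z_1$ and $z_2$ are balanced, and $(p,q)$ is a context
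by~\eqref{eq:balanced}.

Factors of pieces are pieces. So $p$ and $q$ are pieces, $z_1$ is a
product of $j$ pieces, and $z_2$ is a product of $d-j+1$ pieces. Both
numbers lie between $2$ and $d-1$. Concatenate the schemes given by the
induction hypothesis for $z_1$ and $z_2$, using disjoint variables, and
surround the result by the three pumps of Lemma~\ref{lem:two} for $(p,q)$.
This scheme has $w$ as an instance, and its number of nodes is at most
\[ 4(2j-3)+4\bigl(2(d-j+1)-3\bigr)+4\;=\;4(2d-3)\enspace. \]

For the last claim, let $\pat=w_1^*\ldots w_d^*$ and $\ell=\max_i|w_i|$. A
word of $\pat$ is a product of $d+1\ge2$ pieces, the last of which is
empty. If it is balanced, we obtain a scheme of size at most
$8d(1+3\ell^2)\le32|\pat|^3$. \qed

\subsection{Proof of Lemma~\ref{lem:pump}}

Let $\Box$ be a fresh internal letter whose constraint is \emph{true}. The
word $u\Box v$ is balanced; let $N$ be its length. With $C$ as
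in~\eqref{eq:unfold} and $\vs=(\vx_0,\ldots,\vx_N)$, define
\[ \tau_{u,v}\;\equiv\;C_{u\Box v}\;\wedge\;\vy=(\vx_0,\vx_N)\;\wedge\;
   \vy'=(\vx_{|u|},\vx_{|u|+1})\enspace. \]
This is an octagonal constraint of polynomial size.

Let $z$ be balanced. In $uzv$, the calls and returns of $z$ are matched
among themselves, and all others are matched as in $u\Box v$. Therefore
$C_{uzv}$ is obtained from $C_{u\Box v}$ and a disjoint copy of $C_z$ by
identifying the first and last tuples of $C_z$ with $\vx_{|u|}$ and
$\vx_{|u|+1}$. This proves the claim for $n=1$. The case $n=0$ is trivial,
and the general case follows by induction, since $u^{n-1}z\,v^{n-1}$ is
balanced. \qed

\subsection{Proof of Lemma~\ref{lem:machine}}

Give each node $A$ of $S$ its own pair $\vy_A=(\vin_A,\vout_A)$ of copies
of $\vx$, and impose one condition per node:
\[
\begin{array}{l@{\qquad}l}
\vin_A=\vout_A & \text{if }A=\eps\enspace,\\[2pt]
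\vin_A=\vin_{A_1}\wedge\vout_{A_1}=\vin_{A_2}\wedge\vout_{A_2}=\vout_A
  & \text{if }A=A_1A_2\enspace,\\[2pt]
(\vy_A,\vy_{A_1})\in T_{u,v}^n & \text{if }A=u^nA_1v^n\enspace.
\end{array}
\]
Fix $\vn$. By induction on $A$, using Lemma~\ref{lem:pump} for pumps, a
value of $\vy_A$ extends to a solution of the conditions in the subtree at
$A$ if and only if it belongs to $\sem{A(\vn)}$. So the whole system has a
solution if and only if $\sem{S(\vn)}\ne\emptyset$.

The machine checks this system together with $\Lambda$, which we take in
prenex form with variables ranging over $\mathbb Z$. Its
\emph{parameters} are the $\vy_A$, the exponents $\vn$ and the quantified
variables of $\Lambda$. It also has working variables $\vy$, $\vs$ and a
counter $c$. Its graph is a single path with self-loops. The first edge is
labeled \emph{true}, so it chooses arbitrary values; every other edge and
loop keeps the parameters unchanged. For each pump $A=u^nA_1v^n$ in turn,
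the path contains
\begin{enumerate}
\item an edge labeled $\vy'=\vy_A\wedge c'=0$, leading to
\item a location with a self-loop labeled
  $\tau_{u,v}(\vy,\vy',\vs')\wedge c'=c+1$, left by
\item an edge labeled $\vy=\vy_{A_1}\wedge c=n$.
\end{enumerate}
No label reads the old value of $\vs$, so one iteration of the loop
performs exactly one step of $T_{u,v}$ on $\vy$. This segment can
therefore be crossed if and only if $n\ge0$ and
$(\vy_A,\vy_{A_1})\in T_{u,v}^n$. A last edge tests the equalities of the
other nodes and the quantifier-free part of $\Lambda$. The only cycles are
the self-loops, and their labels are octagonal. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\noindent{\bf Upper bounds.}
Guess a scheme $S$ of size at most $32|\pat|^3$. Compute $\Lambda$ by
Lemma~\ref{lem:control} and the machine by Lemma~\ref{lem:machine}, and
run the \textsc{Np} procedure of Theorem~\ref{thm:flat} on this machine.
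All this takes nondeterministic polynomial time.

If the procedure accepts, then some word $S(\vn)\in L_I(G)\cap\pat$ has
$\sem{S(\vn)}\ne\emptyset$. Conversely, let $w\in L_I(G)\cap\pat$ and
$\sem w\ne\emptyset$. Since $w$ is balanced, Lemma~\ref{lem:scheme} shows
that it is an instance of one of the schemes that can be guessed. For that
guess the machine has a run.

For $\reach^{(k)}$, first replace $G$ by the grammar of
Lemma~\ref{lem:index}. Its words belong to $L_I(G)$, so they are balanced
and the same argument applies.

\smallskip\noindent{\bf Lower bounds.}
We reduce from the \textsc{Np}-complete problem \textsc{Subset Sum}: given
$c_1,\ldots,c_m$ and $c$ in binary, is $c$ the sum of some subfamily of
the $c_i$? Use one variable $x$, internal letters only, and the
productions
\[ I\to t\,X_1\enspace,\qquad
   X_i\to a_i\,X_{i+1}\mid b_i\,X_{i+1}\quad(1\le i\le m)\enspace,\qquad
   X_{m+1}\to f\enspace. \]
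The constraints of $t$, $a_i$, $b_i$ and $f$ are $x'=0$, $x'=x+c_i$,
$x'=x$ and $x=c$, respectively. All words of $L_I(G)$ lie in
$\pat=t^*a_1^*b_1^*\ldots a_m^*b_m^*f^*$, and one of them has nonempty
semantics if and only if the instance is positive. Every derivation is
$1$-index, so this proves hardness of $\reach$ and of $\reach^{(k)}$ for
every $k\ge1$. \qed

\end{document}
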